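\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Minc}{\ensuremath{\mathsf{MInc}}}
\newcommand{\EXPTIME}{\ensuremath{\mathsf{EXPTIME}}}
\newcommand{\NEXPTIME}{\ensuremath{\mathsf{NEXPTIME}}}
\newcommand{\lax}{\models^{\ell}}
\newcommand{\strict}{\models^{s}}
\newcommand{\leqpm}{\ensuremath{\leq^{\mathrm p}_{\mathrm m}}}
\newcommand{\ZN}{\mathbb{Z}_N}

\title{Satisfiability of Modal Inclusion Logic:\\ One Proof for Lax and Strict Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hella, Kuusisto, Meier and Vollmer that satisfiability and finite satisfiability of modal inclusion logic are $\EXPTIME$-complete under both lax and strict semantics.
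The proof shows that these four problems have the same positive instances.
Its lower bound also yields $\NEXPTIME$-completeness over pointed binary trees under both semantics; the lax case had been left open.
\end{abstract}

\section{Introduction}

In V\"a\"an\"anen's dependence logic \cite{V07}, a formula is evaluated on a set of assignments, called a \emph{team}, so that an atom can compare different assignments with each other.
One such atom is Galliani's \emph{inclusion atom} $\vec x\subseteq\vec y$ \cite{G12}, which says that each value of $\vec x$ in the team also occurs there as a value of $\vec y$.
Team semantics carries over to modal logic, where a team is a set of worlds \cite{V08}.
Adding inclusion atoms gives \emph{modal inclusion logic}, $\Minc$.

This logic has two semantics.
Under \emph{lax} semantics, a world may be passed to both sides of a disjunction, and it may contribute several successors to a diamond.
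Under \emph{strict} semantics, it must choose one side and one successor.
On a given model the distinction matters: model checking is $\mathsf P$-complete in the first case and $\mathsf{NP}$-complete in the second \cite{mc}.

Hella, Kuusisto, Meier and Vollmer \cite{HKMV} proved that satisfiability and finite satisfiability are nevertheless $\EXPTIME$-complete under both semantics.
To our knowledge, theirs is the only proof so far.
For the lax upper bound they translate $\Minc$ into modal logic with converse and global modalities, and use the complexity and the finite model property of that logic.
For the strict upper bound they translate into the guarded two-variable fragment with counting, and use theorems of Kazakov \cite{K04} and Pratt-Hartmann \cite{PH07}.
Their lower bound passes through acyclic alternating machines, Boolean circuits and a succinct version of a path problem.

The aim of this paper is to prove the same theorem directly, without any of these intermediate logics or problems.
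For the upper bound, we collapse a lax model to a finite set of types.
Sufficiently many copies of these types form a finite \emph{strict} model, because different copies can make different choices.
So the four problems coincide, and one elimination procedure decides them all.
For the lower bound, three inclusion atoms describe the computation table of a deterministic Turing machine.
With a counting argument added, the same reduction shows $\NEXPTIME$-hardness over pointed binary trees.
This was proved in \cite{HKMV} for strict semantics and left open for lax semantics.

Several ingredients come from earlier work.
Our conditions on types correspond to the auxiliary formulas in the lax translation of \cite{HKMV}.
The hard instances in that paper also have the shape of ours: a classical formula and three inclusion atoms with a common right-hand side.
Type elimination is due to Pratt \cite{P79}.
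In team semantics, related methods are the filtration of L\"uck \cite{L17} and the dual-Horn approach to model checking of Durand et al.\ \cite{DKRV}.
L\"uck and Vilander \cite{LV19} simulate lax disjunction by strict disjunction through duplication of assignments, and \cite[Section 5]{HKMV} observes that two copies of a tree let a strict diamond behave like a lax one.
Our model construction makes this effect systematic.
Finally, describing a computation table by a local rule is classical; compare Jones and Laaser \cite{JL76} and, for exponential time, the Datalog lower bound in \cite{DEGV}.

Section~\ref{sec:prelim} fixes the definitions.
The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.
Section~\ref{sec:trees}, which is not needed for the main theorem, treats binary trees, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

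The formulas of $\Minc$ are given by
\[
\varphi::= p\mid\neg p\mid \vec p\subseteq\vec q\mid(\varphi\land\varphi)\mid(\varphi\lor\varphi)\mid\Box\varphi\mid\Diamond\varphi,
\]
where $p$ is a proposition symbol and $\vec p,\vec q$ are nonempty tuples of proposition symbols of equal length.
\emph{Propositional inclusion logic} is the fragment without $\Box$ and $\Diamond$.

Let $M=(W,R,V)$ be a Kripke model.
We write $w(p)\in\{0,1\}$ for the truth value of $p$ at $w$, and $w(\vec p)$ for the corresponding tuple of values.
A \emph{team} is a set $T\subseteq W$, and $R(T)$ is the set of all successors of its members.
A \emph{successor team} of $T$ is a set $S\subseteq R(T)$ that contains a successor of each $w\in T$.
\emph{Lax semantics} is defined as follows.
\[
\begin{array}{lcl}
M,T\lax p &\Leftrightarrow& w(p)=1\text{ for all }w\in T,\\
M,T\lax\neg p &\Leftrightarrow& w(p)=0\text{ for all }w\in T,\\
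M,T\lax\vec p\subseteq\vec q &\Leftrightarrow& \text{for all }w\in T\text{ there is }v\in T\text{ with }w(\vec p)=v(\vec q),\\
M,T\lax\psi\land\chi &\Leftrightarrow& M,T\lax\psi\text{ and }M,T\lax\chi,\\
M,T\lax\psi\lor\chi &\Leftrightarrow& M,S\lax\psi\text{ and }M,S'\lax\chi\text{ for some }S,S'\text{ with }S\cup S'=T,\\
M,T\lax\Box\psi &\Leftrightarrow& M,R(T)\lax\psi,\\
M,T\lax\Diamond\psi &\Leftrightarrow& M,S\lax\psi\text{ for some successor team }S\text{ of }T.
\end{array}
\]
\emph{Strict semantics}, written $\strict$, has the same clauses with two further requirements.
For $\lor$, the teams $S$ and $S'$ must be disjoint.
For $\Diamond$, we must have $S=f(T)$ for a function $f\colon T\to W$ with $(w,f(w))\in R$ for all $w\in T$.

Under either semantics, a formula is \emph{satisfiable} if it holds in a nonempty team of some model, and \emph{finitely satisfiable} if this model can be taken finite.
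We need two standard facts.

\begin{proposition}\label{prop:basic}
\begin{enumerate}[label=(\alph*)]
\item If $M,T\strict\varphi$, then $M,T\lax\varphi$.
\item Under either semantics, a formula without inclusion atoms holds in $T$ if and only if it holds classically at every world of $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Use induction on the formula.
For (a), every strict witness is also a lax witness.
For (b), lax truth implies truth at every world, since each world lies in one part of a split and has a successor in any successor team.
Truth at every world implies strict truth: send each world to one disjunct that it satisfies, or to one successor that witnesses the diamond.
Part (a) closes the cycle.
\end{proof}

\section{Complexity of Satisfiability for Both Semantics}

\subsection{Upper bound}\label{sec:upper}

Fix a formula $\theta$.
By a \emph{subformula} we mean an occurrence of a subformula in $\theta$, that is, a node of its syntax tree.
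A \emph{type} $a$ consists of a truth value $a(p)$ for each proposition symbol $p$ of $\theta$, together with a set of subformulas.
We write $\varphi\in a$ if $\varphi$ belongs to this set.
Intuitively, a type records the teams to which a world belongs while $\theta$ is evaluated.
There are at most $4^{|\theta|}$ types.

For types $a,b$ and a set $H$ of types, define
\[
a\to b\ \Leftrightarrow\ \psi\in b\text{ whenever }\Box\psi\in a,
\qquad\quad
H_\varphi:=\{a\in H\mid\varphi\in a\}.
\]

\begin{definition}
A set $H$ of types \emph{supports} a type $a$ if the following conditions hold for every subformula $\varphi$.
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item If $\varphi\in a$ is a literal, then the truth values of $a$ make it true.
\item If $\varphi=\psi\land\chi$, then $a$ contains all or none of $\varphi,\psi,\chi$.\\
If $\varphi=\psi\lor\chi$, then $\varphi\in a$ if and only if $\psi\in a$ or $\chi\in a$.
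\item If $\varphi=(\vec p\subseteq\vec q)$ and $\varphi\in a$, then $a(\vec p)=b(\vec q)$ for some $b\in H_\varphi$.
\item If $\varphi=\Diamond\psi$ and $\varphi\in a$, then $a\to b$ for some $b\in H_\psi$.
\item If $\varphi$ is $\Diamond\psi$ or $\Box\psi$, and $\psi\in a$, then $b\to a$ for some $b\in H_\varphi$.
\end{enumerate}
The set $H$ is \emph{closed} if it supports each of its members.
\end{definition}

\begin{lemma}\label{lem:main}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\theta$ is satisfiable under lax semantics.
\item There is a closed set $H$ with $H_\theta\neq\emptyset$.
\item $\theta$ is finitely satisfiable under strict semantics.
\end{enumerate}
\end{lemma}
\begin{proof}
The implication (iii)$\Rightarrow$(i) follows from Proposition~\ref{prop:basic}(a).

\smallskip
(i)$\Rightarrow$(ii).
Let $M,T_\theta\lax\theta$ with $T_\theta\ne\emptyset$.
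Going down the syntax tree, give each subformula $\varphi$ a team $T_\varphi$ that satisfies it, as provided by the semantic clause for its parent.
Let $\tau(w)$ be the type consisting of the truth values at $w$ and the subformulas $\varphi$ with $w\in T_\varphi$.
Put $H:=\{\tau(w)\mid w\in W\}$; then $H_\theta\ne\emptyset$.

Since $T_\psi=R(T_{\Box\psi})$ for each subformula $\Box\psi$, every edge $(w,v)\in R$ gives $\tau(w)\to\tau(v)$.
Now let $a=\tau(w)$.
Conditions (S1) and (S2) hold by the choice of the teams.
In the other conditions take $b=\tau(v)$, where $v$ is a world of $T_\varphi$ with $w(\vec p)=v(\vec q)$ for (S3), a successor of $w$ in $T_\psi$ for (S4), and a predecessor of $w$ in $T_\varphi$ for (S5).
Thus $H$ is closed.

\smallskip
(ii)$\Rightarrow$(iii).
Let $h(\varphi)$ be the height of the syntax tree of $\varphi$, where literals and inclusion atoms have height $0$.
Put $n:=|H|+1\ge2$ and $I:=\{1,\dots,n^{h(\theta)}\}$.
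Let $M$ be the finite model with domain $H\times I$ in which $(a,i)$ has the truth values of $a$, and $(b,j)$ is a successor of $(a,i)$ exactly when $a\to b$.

For a team $X$, write $X(a):=\{i\mid(a,i)\in X\}$.
Call $X$ \emph{rich for} a subformula $\varphi$ if
\[
X\subseteq H_\varphi\times I
\qquad\text{and}\qquad
|X(a)|\ge n^{h(\varphi)}\ \text{ for all }a\in H_\varphi .
\]
We show by induction on $\varphi$ that $M,X\strict\varphi$ whenever $X$ is rich for $\varphi$.
This suffices, since $H_\theta\times I$ is nonempty and rich for $\theta$.

For literals, use (S1).
For inclusion atoms, use (S3) and the fact that every $b\in H_\varphi$ has a copy in $X$.
In the remaining cases put $k:=n^{h(\varphi)-1}$.
Then $|X(a)|\ge nk$ for all $a\in H_\varphi$, whereas richness for an immediate subformula requires at most $k$ copies of each type.
\begin{itemize}
\item Let $\varphi=\psi\land\chi$.
By (S2), $H_\varphi=H_\psi=H_\chi$, so $X$ is rich for $\psi$ and for $\chi$.

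\item Let $\varphi=\psi\lor\chi$.
By (S2), $H_\varphi=H_\psi\cup H_\chi$.
If $a$ contains only one disjunct, give all its copies in $X$ to that disjunct.
If it contains both, divide them so that each disjunct receives at least $k$.
This splits $X$ into two disjoint teams, one rich for $\psi$ and the other rich for $\chi$.

\item Let $\varphi=\Box\psi$.
The definition of $\to$ gives $R(X)\subseteq H_\psi\times I$.
Conversely, for each $b\in H_\psi$, condition (S5) gives $a\in H_\varphi$ with $a\to b$, and $a$ has a copy in $X$.
Hence $R(X)=H_\psi\times I$, which is rich for $\psi$.

\item Let $\varphi=\Diamond\psi$.
For $a\in H_\varphi$, the set $B_a:=\{b\in H_\psi\mid a\to b\}$ is nonempty by (S4) and has at most $n$ elements.
So we can partition $X(a)$ into blocks $X(a,b)$, one for each $b\in B_a$, all of size at least $k$.
Put $f(a,i):=(b,i)$ for $i\in X(a,b)$.
Then $f$ maps each world of $X$ to one of its successors in $H_\psi\times I$.
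By (S5), each $b\in H_\psi$ lies in some $B_a$, so $f(X)$ contains $\{b\}\times X(a,b)$.
Hence $f(X)$ is rich for $\psi$.
\end{itemize}
In each case the induction hypothesis gives $M,X\strict\varphi$.
\end{proof}

\begin{theorem}\label{thm:upper}
For $\Minc$, satisfiability and finite satisfiability under lax and under strict semantics are one and the same problem, and this problem is in $\EXPTIME$.
\end{theorem}
\begin{proof}
Each of the four properties follows from (iii) and implies (i), by Proposition~\ref{prop:basic}(a).
So by Lemma~\ref{lem:main} each is equivalent to (ii).

To decide (ii), start with the set of all types, and keep deleting a type that the current set does not support until there is none.
The final set $H^*$ is closed.
A type supported by a set is supported by all its supersets, so no member of a closed set is ever deleted.
Therefore (ii) holds if and only if $H^*_\theta\ne\emptyset$.
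There are at most $4^{|\theta|}$ deletions, and each is found by inspecting all pairs of types.
The total time is $2^{O(|\theta|)}$.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

Let $L\in\EXPTIME$ be decided in exponential time by a deterministic one-tape Turing machine $A$.
For an input $x$, choose $N=2^m$, with $m$ a polynomial in $|x|$, so large that $A$ halts in fewer than $N$ steps and its computation fits on a circular tape of $N$ cells.
We number times and cells by $\ZN=\{0,\dots,N-1\}$ and calculate modulo $N$.

Let $c_t(i)$ be the content of cell $i$ at time $t$: its tape symbol, paired with the state if the head is there.
A halting configuration is repeated unchanged.
Thus $x\in L$ if and only if no $c_t(i)$ contains the rejecting state.
We code cell contents by bit strings of a fixed length $d$.
As usual, there is a function $g\colon\{0,1\}^{3d}\to\{0,1\}^d$, depending only on $A$, such that
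\begin{equation}\label{eq:rule}
c_t(i)=g\bigl(c_{t-1}(i-1),\,c_{t-1}(i),\,c_{t-1}(i+1)\bigr)\qquad\text{for }t\ne0 .
\end{equation}

A world will describe one entry of this table and the three entries that precede it.
Let $e$ range over $\{-1,0,1\}$.
Take disjoint $m$-tuples $\mathsf t,\mathsf i,\mathsf s,\mathsf j_e$ of proposition symbols, read as binary numbers, and further $d$-tuples $\mathsf a,\mathsf b_e$, read as cell contents.
Let $\psi_x$ be a classical propositional formula in negation normal form that says:
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item $\mathsf s=\mathsf t-1$, and $\mathsf j_e=\mathsf i+e$ for each $e$;
\item if $\mathsf t=0$, then $\mathsf a=c_0(\mathsf i)$;
\item if $\mathsf t\ne0$, then $\mathsf a=g(\mathsf b_{-1},\mathsf b_0,\mathsf b_1)$;
\item $\mathsf a$ does not contain the rejecting state.
\end{enumerate}
Such a formula can be written down in polynomial time.
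Indeed, for (C1), the equation $\mathsf v=\mathsf u+1$ is expressed by $\bigwedge_{r<m}\bigl(\mathsf v_r\leftrightarrow(\mathsf u_r\oplus\bigwedge_{r'<r}\mathsf u_{r'})\bigr)$, with bit $0$ least significant.
Condition (C2) has one case for each input cell and one for the blank remainder of the tape.
Apart from the test $\mathsf t\ne0$, conditions (C3) and (C4) involve only fixed Boolean functions.
Now define
\[
\varphi_x:=\psi_x\ \land\bigwedge_{e\in\{-1,0,1\}}\mathsf s\,\mathsf j_e\,\mathsf b_e\subseteq\mathsf t\,\mathsf i\,\mathsf a .
\]

\begin{theorem}\label{thm:lower}
Under lax and under strict semantics, satisfiability and finite satisfiability of propositional inclusion logic are $\EXPTIME$-hard with respect to $\leqpm$-reductions.
\end{theorem}
\begin{proof}
We show that $x\in L$ if and only if $\varphi_x$ is satisfiable, in any of the four senses.
By Proposition~\ref{prop:basic}(b), under either semantics a team satisfies $\psi_x$ exactly when all its worlds obey (C1)--(C4).

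Suppose that $x\in L$.
Take a finite team with one world for each $(t,i)\in\ZN^2$, in which
\[
(\mathsf t,\mathsf i,\mathsf a)=\bigl(t,i,c_t(i)\bigr)
\qquad\text{and}\qquad
(\mathsf s,\mathsf j_e,\mathsf b_e)=\bigl(t-1,i+e,c_{t-1}(i+e)\bigr).
\]
This world obeys (C1)--(C4), and the world $(t-1,i+e)$ is its witness for the inclusion atom with index $e$.
So the team satisfies $\varphi_x$.

Conversely, let a nonempty team satisfy $\varphi_x$, and let $D$ be the set of values $(t,i,a)$ that $(\mathsf t,\mathsf i,\mathsf a)$ takes in it.
By (C1), (C3) and the inclusion atoms, for each $(t,i,a)\in D$ there are three triples $(t-1,i+e,b_e)\in D$ such that $a=g(b_{-1},b_0,b_1)$ if $t\ne0$.
This has two consequences.
\begin{enumerate}[label=(\Alph*),leftmargin=3em]
\item \emph{Every address $(t,i)\in\ZN^2$ occurs in $D$.}
Some address $(t,i)$ occurs.
Taking $r$ steps with $e=1$ and $r'$ steps with $e=0$ leads from it to $(t-r-r',i+r)$, and every address is of this form.
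\item \emph{Every $(t,i,a)\in D$ satisfies $a=c_t(i)$.}
For $t=0$ this is (C2).
For $t=1,\dots,N-1$ it follows by induction, using \eqref{eq:rule}.
\end{enumerate}
By (A), (B) and (C4), no $c_t(i)$ contains the rejecting state.
Hence $x\in L$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the main result of \cite{HKMV}.

\begin{corollary}
Under lax and under strict semantics, satisfiability and finite satisfiability of $\Minc$ are $\EXPTIME$-complete with respect to $\leqpm$-reductions.
The same holds for propositional inclusion logic.
\end{corollary}

\section{Discussion}\label{sec:trees}

The upper bound relies on the freedom to add worlds.
Restricting the number of worlds raises the complexity under both semantics, as we now show.

A \emph{binary tree model} is a Kripke model whose frame is a rooted directed tree, finite or infinite, in which every node has either two children or none.
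\emph{Satisfiability over pointed binary trees} asks whether a given formula holds in the team $\{\rho\}$ of some binary tree model with root $\rho$.
For strict semantics, the following theorem is proved in \cite{HKMV} by way of quantified propositional dependence logic.
We obtain both cases from the reduction above.

\begin{theorem}
Under lax and under strict semantics, satisfiability and finite satisfiability of $\Minc$ over pointed binary trees are $\NEXPTIME$-complete with respect to $\leqpm$-reductions.
\end{theorem}
\begin{proof}
For the upper bound, note that a subformula in the scope of exactly $j$ modal operators is evaluated only on nodes of depth $j$.
So the tree can be cut off at the modal depth of the input formula, which leaves a binary tree of at most exponential size.
Guess this tree, its valuation, a team for each subformula and, in the strict case, a function for each diamond.
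Then check the semantic clauses.

For the lower bound, let $L\in\NEXPTIME$.
Writing the nondeterministic choices into a string $y$, we get a polynomial $\pi$ and a deterministic one-tape machine $A$ such that $x\in L$ if and only if $A$ accepts $x\#y$ for some bit string $y$ of length $2^{\pi(|x|)}$.
On all such inputs, $A$ halts in time exponential in $|x|$.
Choose $N=2^m$ as before, large enough for every $y$.

Define $\varphi'_x$ like $\varphi_x$, for the input $x\#y$, except that (C2) now permits either bit in the cells occupied by $y$.
These cells form an interval, and a comparison of $\mathsf i$ with a binary constant has a formula of size $O(m)$.
So the formula
\[
\theta_x:=\Diamond^{2m}(p\lor\neg p)\land\Box^{2m}\varphi'_x
\]
can be constructed in polynomial time.
Under either semantics, it holds in $\{\rho\}$ exactly when the set $T$ of nodes of depth $2m$ is nonempty and satisfies $\varphi'_x$.

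If $A$ accepts some $x\#y$, take the complete binary tree of depth $2m$.
Label its $N^2$ leaves with the $N^2$ worlds built from this computation in the proof of Theorem~\ref{thm:lower}.
Then $\theta_x$ holds in $\{\rho\}$.

Conversely, let $\theta_x$ hold in $\{\rho\}$, and define $D$ from $T$ as before.
The proof of (A) does not use (C2), so all $N^2$ addresses occur in $D$.
But $|T|\le2^{2m}=N^2$, so each occurs exactly once.
Hence the triples with $t=0$ spell out the initial configuration on $x\#y$ for a single string $y$.
The induction in (B) now applies to the computation on this input, and (C4) shows that it accepts.
\end{proof}

\section{Conclusion}\label{sec:concl}

Lax and strict satisfiability of $\Minc$ have the same complexity because they are the same problem: with enough copies of each world, every lax choice can be made strictly.
Lemma~\ref{lem:main} also shows that each satisfiable formula $\theta$ has a strict model with $2^{O(|\theta|^2)}$ worlds.
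Over pointed binary trees, the bound on the number of worlds can force a guessed computation table to be single-valued.
This accounts for the rise from $\EXPTIME$ to $\NEXPTIME$, which does not depend on the choice of semantics.

\begin{thebibliography}{99}

\bibitem{DEGV}
Evgeny Dantsin, Thomas Eiter, Georg Gottlob, and Andrei Voronkov.
Complexity and expressive power of logic programming.
\emph{ACM Comput. Surv.}, 33(3):374--425, 2001.

\bibitem{DKRV}
Arnaud Durand, Juha Kontinen, Nicolas de Rugy-Altherre, and Jouko V\"a\"an\"anen.
Tractability frontier of data complexity in team semantics.
arXiv:1503.01144.

\bibitem{G12}
Pietro Galliani.
Inclusion and exclusion dependencies in team semantics: on some logics of imperfect information.
\emph{Ann. Pure Appl. Logic}, 163(1):68--84, 2012.

\bibitem{mc}
Lauri Hella, Antti Kuusisto, Arne Meier, and Jonni Virtema.
Model checking and validity in propositional and modal inclusion logics.
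\emph{J. Log. Comput.}, 29(5):605--630, 2019.

\bibitem{HKMV}
Lauri Hella, Antti Kuusisto, Arne Meier, and Heribert Vollmer.
Satisfiability of modal inclusion logic: lax and strict semantics.
\emph{ACM Trans. Comput. Log.}, 21(1), 2020. doi:10.1145/3356043.
Section numbers refer to arXiv:1504.06409.

\bibitem{JL76}
Neil D. Jones and William T. Laaser.
Complete problems for deterministic polynomial time.
\emph{Theor. Comput. Sci.}, 3(1):105--117, 1976.

\bibitem{K04}
Yevgeny Kazakov.
A polynomial translation from the two-variable guarded fragment with number restrictions to the guarded fragment.
In \emph{Proc. JELIA 2004}, volume 3229 of LNCS, pages 372--384. Springer, 2004.

\bibitem{L17}
Martin L\"uck.
The power of the filtration technique for modal logics with team semantics.
In \emph{Proc. CSL 2017}, volume 82 of LIPIcs, pages 31:1--31:20, 2017.

\bibitem{LV19}
Martin L\"uck and Miikka Vilander.
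On the succinctness of atoms of dependency.
arXiv:1903.02344, 2019.

\bibitem{P79}
Vaughan R. Pratt.
Models of program logics.
In \emph{Proc. FOCS 1979}, pages 115--122. IEEE, 1979.

\bibitem{PH07}
Ian Pratt-Hartmann.
Complexity of the guarded two-variable fragment with counting quantifiers.
\emph{J. Log. Comput.}, 17(1):133--155, 2007.

\bibitem{V07}
Jouko V\"a\"an\"anen.
\emph{Dependence Logic}.
Cambridge University Press, 2007.

\bibitem{V08}
Jouko V\"a\"an\"anen.
Modal dependence logic.
In K.~Apt and R.~van Rooij, editors, \emph{New Perspectives on Games and Interaction}, pages 237--254. Amsterdam University Press, 2008.

\end{thebibliography}
\end{document}
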